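\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lm}[defn]{Lemma}
\newtheorem{pr}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
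\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{A $p$-adic Gross--Kohnen--Zagier theorem over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the traces of a cuspidal $p$-adic Hilbert modular function over ordinary CM points are the Fourier coefficients of a $p$-adic Hilbert cusp form of weight $3/2$. The totally real field is arbitrary, and $p$ is any odd prime. The proof uses a trace formula for Hecke correspondences on the ordinary locus. As an application, we show that if one trace of the $p$-adic primitive of a Hilbert eigenform is nonzero, then infinitely many CM fields give a nonzero trace.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$ with ring of integers $\OO$, and let $X$ be a Hilbert modular variety for $F$. Each totally positive $\delta\in F$ determines a zero-cycle on $X$, supported on points with complex multiplication by $F(\sqrt{-\delta})$. Throughout, $p$ is an odd prime, which may ramify in $F$, and we fix an isomorphism $\C\cong\C_p$.

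When $F=\Q$, two theorems say that these cycles behave like the coefficients of a modular form of weight $3/2$. Gross, Kohnen and Zagier (\cite{GKZ}) proved this for their classes in the Jacobian, and Borcherds (\cite{Bo}) gave a second proof. Zagier (\cite{Za3}) proved it for the sums of the values of $j-744$ over the cycles, the traces of singular moduli. Bruinier and Funke (\cite{BF}) extended Zagier's theorem to weakly holomorphic modular functions of any level, and Bruinier and Li (\cite{BL}) combined the two theorems by means of generalized Jacobians. Alfes-Neumann and Schwagenscheidt (\cite{AS}) allowed poles in the upper half plane, in which case the generating series needs a non-holomorphic completion. A $p$-adic proof of the Gross--Kohnen--Zagier theorem for Shimura curves was given by Beneish, Darmon, Gehrmann and Roset (\cite{BDGR}).

Now let $d>1$. For Shimura varieties whose group is noncompact at a single real place, such as Shimura curves, the Gross--Kohnen--Zagier theorem is due to Yuan, Zhang and Zhang (\cite{YZZ}; see also \cite{Br}). When several real places are noncompact, Kudla (\cite{Ku}) and Maeda (\cite{Ma}) obtained modularity in Chow groups under the Beilinson--Bloch conjecture. On a Hilbert modular variety the CM cycles have codimension $d$, so they are not divisors of Borcherds products. By Koecher's principle there is also no nonconstant holomorphic modular function whose traces one could take.

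There are, however, many $p$-adic modular functions. If $g=\sum a_\xi q^\xi$ is a Hilbert cusp form of weight $2j$, not necessarily parallel, then its $p$-adic primitive
\begin{equation}\label{primitive}
G_g=\sum_{\xi\text{ prime to }p}\xi^{-j}a_\xi q^\xi
\end{equation}
is one. For $F=\Q$ and weight two, its traces are $p$-adic logarithms of Heegner points, up to an Euler factor (\cite{BDP}). For general $F$, sums of $G_g$ over CM points give values of the anticyclotomic $p$-adic $L$-functions of \cite{BDP} and \cite{Hs} outside their range of interpolation. To our knowledge, no modularity statement for these numbers as the CM field varies was known for any $d>1$. We prove one here, for all cuspidal $p$-adic modular functions at once.

To state it, let $A$ be an ordinary point of $X$ over $\Fb$ and let $A^{\can}$ be its canonical lift. The algebra $K_A=\End_\OO(A)\otimes\Q$ is a CM extension of $F$. An element $x\in K_A$ acts on the \'etale part of $A[p^\infty]$ by a scalar $a(x)\in F\otimes\Q_p$, and on the prime-to-$p$ Tate module by a matrix $x_\eta$. Let $\varphi$ be a Schwartz function on the matrices of trace zero over the prime-to-$p$ adeles, and let $\psi$ be a continuous function on $(\OO\otimes\Z_p)^\times$, extended by zero. For a $p$-adic modular function $G$, put
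\begin{equation}\label{Zdef}
Z(G,\varphi,\psi)=\sum_{A}\ \sum_{x\in K_A,\ \bar x=-x}\varphi(x_\eta)\,\psi(a(x))\,G(A^{\can})\,q^{x\bar x}.
\end{equation}
The coefficient of $q^\delta$ is a weighted trace of $G$ over the ordinary points with CM by $F(\sqrt{-\delta})$. Every CM extension of $F$ in which the primes above $p$ split occurs, for a suitable $\varphi$.

\begin{thm}\label{mainIntro}
If $G$ is cuspidal, then $Z(G,\varphi,\psi)$ is a $p$-adic Hilbert cusp form of half-integral weight. If $\psi$ is a character, the weight is $3/2+\psi$. In particular, for each $m\geq1$ the series $Z(G,\varphi,1)$ is congruent modulo $p^m$ to a classical Hilbert cusp form of parallel weight $k_m+1/2$, where $k_m\equiv1\bmod (p-1)p^{m-1}$, whose level is prime to $p$ and independent of $m$.
\end{thm}

Theorem \ref{main} is a more precise version, which says that $G\mapsto Z(G,\varphi,\psi)$ is compatible with the Weil representation. It has the following consequence.

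\begin{thm}\label{nonvanishing}
Let $g$ be a cuspidal Hecke eigenform of weight $2j$ and level prime to $p$. If $Z(G_g,\varphi,\psi)\neq0$, then the $\delta$ at which its coefficient is nonzero give infinitely many distinct fields $F(\sqrt{-\delta})$.
\end{thm}

We now describe the proof. The product of (\ref{Zdef}) with a unary theta series is a sum over the fixed points of Hecke correspondences. This observation underlies the Kronecker--Hurwitz class number relations, Zagier's weighted trace formula (\cite{Za2}), and his proof in \cite{Za3}. We choose the theta series so that only correspondences divisible by Frobenius occur. For these we prove, in Section \ref{traceSection}, a trace formula of the kind developed by Dwork, Reich and Monsky (\cite{Mo}; see also \cite{An}). It expresses the product through matrix coefficients of Hecke operators, whose generating series are modular. It remains to divide by the theta series, a device also used in \cite{YZZ}. Our theta series has zeros, but it has none in common with all of its Serre--Tate derivatives, and this is enough. The division is carried out in Section \ref{proofSection}. Section \ref{nonvanishingSection} proves Theorem \ref{nonvanishing}, and Section \ref{exampleSection} contains a numerical check.

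\section{Background on Hilbert modular forms}

\subsection{Conventions}\label{conventions}

Let $\dd$ be the different of $F$, let $\OO_p=\OO\otimes\Z_p$ and $\OO_{(p)}=\OO\otimes\Z_{(p)}$, and let $\A^p$ be the ring of finite adeles of $F$ away from $p$. Let $I$ be the set of embeddings $F\to\C$. For $\kappa\in\Z[I]$ we write $x^\kappa=\prod_\tau\tau(x)^{\kappa_\tau}$. Integers are viewed as parallel weights, so that $x^1=\Nm(x)$. Let $R\subset\C_p$ be the ring of integers of a finite extension of $W(\Fb)[1/p]$ containing every $\tau(F)$. Let $\m$ be its maximal ideal and let $R_m=R/p^m$. Schwartz functions and continuous functions take values in $R$ unless we say otherwise.

Give $L=\OO\oplus\dd^{-1}$ its standard perfect alternating pairing. Let $B=\End_F(L\otimes\Q)$, with the quadratic form $\det$, and let $B_0$ be the subspace of trace zero. There is an orthogonal decomposition $B=B_0\oplus F$, in which $F$ has the form $t^2$. For $N$ divisible by $8$ and prime to $p$, let $\cK_N$ be the principal congruence subgroup of level $N$ in $\GL_\OO(L\otimes\widehat\Z^p)$.

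Let $X=X_N$ be the moduli scheme over $R$ of abelian schemes of dimension $d$ with an action of $\OO$, an $\OO$-linear principal polarization, and an $\OO$-linear symplectic level structure $\eta:L/NL\to A[N]$. We use the following standard facts (\cite{Ra}, \cite{DP}, \cite{Ch}, \cite{AG}).
\begin{enumerate}[nolistsep]
\item The scheme $X$ is flat and has a model over $\Z_p[\mu_N]$. Its special fiber is integral, and it is smooth along the ordinary locus. There the line bundles $\omega^\kappa$ are defined, and the Kodaira--Spencer map identifies $\omega^2$ with $\Omega^d$.
\item Let $S_\kappa(R)\subset M_\kappa(R)$ be the modules of cusp forms and modular forms of weight $\kappa$ with $q$-expansion over $R$. They are lattices in the complex spaces. For $w\geq1$, the ring $\bigoplus_kM_{kw}(R)$ is finitely generated, and $\bigoplus_kS_{\kappa+kw}(R)$ is a finite module over it.
\item The $\mathrm{Proj}$ of this ring is the minimal compactification $X^*$. The complement of $X$ in $X^*$ is a finite disjoint union of sections, the cusps. A power of the Hasse invariant lifts to characteristic zero.
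\end{enumerate}

\subsection{$p$-adic modular forms}

Let $V_N$ be the ring of functions on the formal Igusa tower over the ordinary locus of $X_N$, and let $V=\bigcup_NV_N$. We recall its properties from \cite{Ka1} and \cite{DR}. The Igusa tower is irreducible modulo $\m$, so the $q$-expansion map is injective on $V/\m V$. The group $\SL_2(\A^p)\times\OO_p^\times$ acts on $V$ and permutes the cusps transitively. We write $\langle\epsilon\rangle$ for the action of $\epsilon\in\OO_p^\times$. A form in $M_\kappa(R)$ defines an element of $V$ with the same $q$-expansion, on which $\langle\epsilon\rangle$ acts by $\epsilon^\kappa$.

Let $V^0_N\subset V_N$ be the closed submodule of forms whose expansions at all cusps have only totally positive exponents, and let $V^0=\bigcup_NV_N^0$. An element of $V_N^0$ of weight $\kappa$ is congruent modulo $p^m$ to a classical cusp form of weight $\kappa+k$, for some integer $k$ divisible by $(p-1)p^{m-1}$.

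\begin{defn}
A \textbf{cuspidal $p$-adic modular function} is an element of $V^0$ that is fixed by $\OO_p^\times$.
\end{defn}

A continuous function $f$ on $\OO_p$ acts on $V_N$ and on $V^0_N$ by
$$f\cdot\sum a_\xi q^\xi=\sum f(\xi)a_\xi q^\xi.$$
For polynomial $f$ these are Katz's differential operators, and the general case follows by approximation. This action commutes with $\SL_2(\A^p)$, and $\langle\epsilon\rangle(f\cdot g)=f_\epsilon\cdot\langle\epsilon\rangle g$, where $f_\epsilon(\xi)=f(\epsilon^2\xi)$.

\begin{lm}\label{nozero}
If $g\in V_N$ is nonzero modulo $\m$, then the forms $f\cdot g$ have no common zero on the Igusa tower modulo $\m$.
\end{lm}

\begin{proof}
Fix a closed point of the tower. A $\Z_p$-basis $\alpha_1,\dots,\alpha_d$ of $\dd^{-1}\otimes\Z_p$ determines Serre--Tate coordinates $T_1,\dots,T_d$ at this point, and the function $\xi\mapsto\Tr(\alpha_i\xi)$ acts as $T_i\,\partial/\partial T_i$ (\cite{Ka2}). Put $f_j(\xi)=\prod_i\binom{\Tr(\alpha_i\xi)}{j_i}$. The value of $f_j\cdot g$ at the canonical lift is then the coefficient of $\prod_i(T_i-1)^{j_i}$ in the expansion of $g$. Every finite layer of the tower is smooth and irreducible modulo $\m$, so one of these coefficients is a unit.
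\end{proof}

\subsection{Theta series and Hecke operators}

The metaplectic cover of $\SL_2(\A^p)$ acts by the Weil representation on the Schwartz functions of a quadratic space over $\A^p$. We denote the action by $\varphi\mapsto\gamma\varphi$. It preserves $R$-valued functions, commutes with isometries, and is compatible with orthogonal sums. In even dimension it factors through $\SL_2(\A^p)$.

For a Schwartz function $\phi$ on $\A^p$ and a continuous function $\chi$ on $\OO_p$, put
$$\theta(\phi,\chi)=\sum_{t\in\OO_{(p)}}\phi(t)\chi(t)q^{t^2},\qquad\theta(\phi)=\theta(\phi,1).$$
The product $\theta(\phi_1,\chi_1)\theta(\phi_2,\chi_2)$ lies in $V_N$ for an $N$ that depends only on the $\phi_i$. Indeed, it is a classical form of weight one when the $\chi_i$ are locally constant, and it is a limit of such forms in general. An element $\gamma$ acts on this product by replacing each $\phi_i$ with $\gamma\phi_i$. The operator $\langle\epsilon\rangle$ replaces each $\chi_i(t)$ with $\chi_i(\epsilon t)$ and multiplies by $\Nm(\epsilon)$.

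Let $\cS_N$ be the module of Schwartz functions $\Phi$ on $B\otimes\A^p$ such that $\Phi(k_1^{-1}yk_2)=\Phi(y)$ whenever $k_1,k_2\in\cK_N$ have the same determinant. It is stable under the Weil representation, and every Schwartz function lies in some $\cS_N$.

Let $A_1,A_2$ be points of $X$ and let $y\in\Hom_\OO(A_1,A_2)\otimes\Z_{(p)}$. We write $\bar y:A_2\to A_1$ for the transpose of $y$ with respect to the polarizations. We put $y_\eta=\eta_2^{-1}y\eta_1\in B\otimes\A^p$, using any symplectic lifts of the level structures to the Tate modules. For $\Phi\in\cS_N$ and totally positive $n\in\OO_{(p)}$, define a Hecke operator on $S_\kappa(\C)$ by
\begin{equation}\label{hecke}
(T^{\cl}_\Phi(n)g)(A_2)=\Nm(n)^{-1}\sum_{(A_1,y),\ \bar yy=n}\Phi(y_\eta)\,\bar y^*g(A_1).
\end{equation}

\begin{thm}[Shimizu \cite{Sh}]\label{shimizu}
Suppose that $\kappa_\tau>4$ for all $\tau$. Let $g\in S_\kappa(\C)$ and let $\ell$ be a linear form on $S_\kappa(\C)$. For $\Phi\in\cS_N$, the series $\sum_n\ell(T^{\cl}_\Phi(n)g)q^n$ is a cusp form of weight $\kappa$ and level prime to $p$. Its dependence on $\Phi$ is $\SL_2(\A^p)$-equivariant.
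\end{thm}

\begin{rem}
This is the theta lift for $(B,\det)$ written in classical terms. For a matrix $y=(y_{ij})$ put $[y;z,z']=y_{21}zz'+y_{22}z'+y_{11}z+y_{12}$. Up to a constant and an isometry of $B$, the kernel of $\sum_nT_\Phi^{\cl}(n)q^n$ is
$$\sum_{\det y\gg0}\Phi(y)\,(\det y)^{\kappa-1}\,[y;z,z']^{-\kappa}\,q^{\det y},$$
where $y$ runs over the elements of $B$ that preserve $L\otimes\Z_p$. At each real place the summand is the function of \cite{Za1}, which has weight $\kappa_\tau$ for the Weil representation (\cite{Vi}). Poisson summation applies because $\kappa_\tau>4$.
\end{rem}

\section{The generating series and the main theorem}

Let $A\in X_N(\Fb)$ be ordinary. For $y\in K_A$, let $a(y)$ and $b(y)$ be the scalars in $F\otimes\Q_p$ by which $y$ acts on the \'etale and connected parts of $A[p^\infty]$. Then $b(y)=a(\bar y)$ and $y\bar y=a(y)b(y)$. Since $A[p^\infty]$ is the product of these two parts, $y$ is integral at $p$ exactly when $a(y)$ and $b(y)$ lie in $\OO_p$.

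\begin{defn}
Let $G\in V_N^0$ be a cuspidal $p$-adic modular function. Let $\varphi$ be a Schwartz function on $B_0\otimes\A^p$ that is invariant under conjugation by $\cK_N$, and let $\psi$ be a continuous function on $\OO_p^\times$. The \textbf{generating series of traces} $Z(G,\varphi,\psi)$ is the series (\ref{Zdef}), where $A$ runs over the ordinary points of $X_N(\Fb)$.
\end{defn}

Each coefficient is a finite sum, because the points that contribute to it have CM by a fixed order. Enlarging $N$ multiplies the series by the degree of the covering. This does not affect any statement below, since a form in $V^0[1/p]$ with integral $q$-expansion lies in $V^0$.

\begin{defn}
A formal $q$-series $h$ over $R$ is a \textbf{$p$-adic cusp form of half-integral weight} if $h\theta(\phi)\in V^0$ for every $\phi$. It has \textbf{weight $3/2+\psi$} if each $\langle\epsilon\rangle$ acts on these products by $\Nm(\epsilon)^2\psi(\epsilon)$.
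\end{defn}

\begin{thm}\label{main}
For every Schwartz function $\phi$ on $\A^p$, the product $W=Z(G,\varphi,\psi)\theta(\phi)$ lies in $V^0$. For $\gamma$ in the metaplectic cover of $\SL_2(\A^p)$ and $\epsilon\in\OO_p^\times$,
\begin{equation}\label{equivariance}
\gamma\langle\epsilon\rangle W=\Nm(\epsilon)^2\,Z(G,\gamma\varphi,\psi(\epsilon\,\cdot))\,\theta(\gamma\phi).
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}[nolistsep]
\item The series involves only $\delta$ for which $-\delta$ is the square of a unit of $\OO_p$. It says nothing about CM points with non-ordinary reduction, where $G$ is not defined.
\item We do not assert that $Z(G_g,\varphi,\psi)$ is classical when $g$ is. The theorem is an analogue of the modularity statement of \cite{GKZ}, and not of the statement that Heegner points lie on a line.
\end{enumerate}
\end{rem}

\section{A trace formula on the ordinary locus}\label{traceSection}

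In this section we fix $N$, a weight $\kappa\in\Z[I]$, and $m\geq1$. We also fix $e\geq1$ with $p^e\equiv1\bmod N$.

\subsection{Hecke operators modulo $p^m$}

Lift a power of the Hasse invariant to $\Z_p[\mu_N]$, and let $E$ be the $p^{m-1}$st power of the lift. Its weight $w$ is divisible by $(p-1)p^{m-1}$. Modulo $p^m$, it has $q$-expansion $1$ and is compatible with pullback by \'etale isogenies. Put
$$\cA_k=E^{-k}M_{kw}(R)\otimes R_m,\qquad\cM_k=E^{-k}S_{\kappa+kw}(R)\otimes R_m,$$
and let $\cA$ and $\cM$ be the unions over $k$. By the $q$-expansion principle, $\cM_k$ is a free direct summand of $\cM_{k+1}$. Let $Y$ be the ordinary locus of $X\otimes R_m$. The scheme $Y^*=\Spec\cA$ is the union of $Y$ and the cusps. The $\cA$-module $\cM$ restricts to $\omega^\kappa$ on $Y$, and it embeds in $H^0(Y,\omega^\kappa)$.

For $n$ and $\Phi$ as in (\ref{hecke}), let $C$ be the scheme over $R_m$ of triples $(A_1,A_2,y)$ such that the $A_i$ are ordinary, $\bar yy=n$, $\Phi(y_\eta)\neq0$, and $y$ is an isomorphism on the \'etale parts of the $p$-divisible groups. The projection $\pi_1:C\to Y$ is finite \'etale, and $\pi_2:C\to Y$ is finite flat. The transpose $\bar y$ is an isomorphism on connected parts, so it gives an isomorphism $\bar y^*:\pi_1^*\omega^\kappa\to\pi_2^*\omega^\kappa$. Write $\omega^\kappa=\omega^{\kappa-2}\otimes\Omega^d$ and define
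$$T_\Phi(n)g=\Tr_{\pi_2}\big(\Phi(y_\eta)\,(\bar y^*\otimes1)\,\pi_1^*g\big),$$
where $\Tr_{\pi_2}$ is the trace of $d$-forms. By the functoriality of the Kodaira--Spencer map, this is the part of (\ref{hecke}) that comes from the isogenies in $C$, including the factor $\Nm(n)^{-1}$.

Let $\sigma$ be the endomorphism $A\mapsto A/A[p^e]^0$ of $Y$, where the quotient has the induced level structure. It lifts the $p^e$-power Frobenius and extends to $Y^*$, acting on expansions by $q\mapsto q^{p^e}$. Let $U$ be the operator $T_\Phi(p^e)$ for the characteristic function $\Phi$ of $\cK_N$. Its correspondence is the graph of $\sigma$, so
\begin{equation}\label{projection}
U(\sigma^*(r)g)=r\,U(g)\qquad(r\in\cA).
\end{equation}

\begin{lm}\label{filtration}
There is a constant $c$, independent of $n$ and of $\Phi\in\cS_N$, such that the following hold.
\begin{enumerate}[nolistsep]
\item For $k\geq c$, the operator $T_\Phi(n)$ preserves $\cM_k$, and acts on it as the reduction of $T^{\cl}_\Phi(n)$ in weight $\kappa+kw$.
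\item If $p^e$ divides $n$, then $T_\Phi(n)=T'U=UT'$, where $T'=T_{\Phi'}(n/p^e)$ for some $\Phi'\in\cS_N$.
\item For all $k$, $U(\cM_k)\subset\cM_{\lfloor k/p\rfloor+c}$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), sort the isogenies in (\ref{hecke}) over the formal ordinary locus by the ideal $(\alpha)\subset\OO_p$ through which they act on \'etale parts. For a given $(\alpha)$, the transpose $\bar y$ is the quotient by $A_2[\alpha]^0$ followed by an \'etale isogeny. The quotient contributes the factor $\alpha^{\kappa+kw-1}$, and the sum over the \'etale isogenies is a trace of $d$-forms, which is integral. So $T^{\cl}_\Phi(n)$ is integral. Once $k$ exceeds a bound depending only on $\kappa$, $m$ and $F$, the terms with $(\alpha)\neq\OO_p$ vanish modulo $p^m$. The claim follows since $\bar y^*\pi_1^*E=\pi_2^*E$ on $C$.

For (2), an isogeny in $C$ factors uniquely through the quotient map defining $\sigma$, on either side. This map acts on lifted level structures by an element $k_0\in\cK_N$ of determinant $p^e$. We take $\Phi'(y)=\Phi(yk_0)=\Phi(k_0y)$.

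For (3), choose $r_1,\dots,r_s\in\cA_l$ that are defined over $\Z_p[\mu_N]$ and are such that $E$ and the forms $E^lr_i$ have no common zero on $X^*$. We have $\sigma^*r_i\equiv r_i^{p^e}\bmod p$. After replacing the $r_i$ by their $p^{m-1}$st powers and enlarging $l$, this is an equality. The graded module $\bigoplus_k\cM_k$ is finite over the subring generated by $E$ and the $(E^lr_i)^{p^e}$. Hence, for large $c$, the module $\cM_k$ is contained in the sum of the $\sigma^*(r^j)\cM_c$ over the multi-indices $j$ with $p^el|j|\leq k$. Now apply (\ref{projection}) and (1).
\end{proof}

Call a linear map of filtered modules \textbf{bounded} if it raises the filtration by at most a constant. Call it \textbf{contracting} if it sends step $k$ into step $\lfloor k/p\rfloor+c'$ for some constant $c'$. A contracting endomorphism has a trace, namely its trace on any sufficiently large step. If $T_1$ is contracting and $T_2$ is bounded, then $\Tr(T_1T_2)=\Tr(T_2T_1)$. Multiplication by an element of $\cA$ is bounded, and $T_\Phi(n)$ is contracting when $p^e$ divides $n$.

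\subsection{Statement of the trace formula}

From now on, suppose that $p^e$ divides $n$. A fixed point of $C$ over $\Fb$ is a pair $(A,y)$ with $y\in K_A$, $y\bar y=n$, $\Phi(y_\eta)\neq0$ and $a=a(y)\in\OO_p^\times$. It has $b=b(y)\in p^e\OO_p$. The endomorphism $y$ lifts to $A^{\can}$. There $\bar y^*$ acts on $\omega^\kappa$ by $a^\kappa$, and $d\pi_2\circ d\pi_1^{-1}$ acts by $n/a^2=b/a$ on the tangent space, which is free of rank one over $\OO\otimes R_m$. Since $b/a-1$ is a unit, the fixed point scheme is \'etale over $R_m$. It is therefore the disjoint union of these canonical lifts.

\begin{thm}\label{traceFormula}
If $G\in\cA$ vanishes along the cusps, then
$$\Tr\big(T_\Phi(n)\circ G\mid\cM\big)=\sum_{(A,y)}\Phi(y_\eta)\,\frac{a^{\kappa-2}}{\Nm(b/a-1)}\,G(A^{\can}),$$
where the sum is over the fixed points of $C$.
\end{thm}

The following lemma is the reason that the non-ordinary locus makes no contribution. Below, $u=(u_1,\dots,u_d)$ and $v=(v_1,\dots,v_d)$ are indeterminates.

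\begin{lm}\label{domination}
Let $t_1,\dots,t_d\in\cA_l$ be such that $E$ and the $E^lt_i$ have no common zero on $X^*$. Put $t'=\pi_1^*t$ and $t''=\pi_2^*t$. For each $i$ there is a polynomial
$$P_i(u_i,v)=u_i^{D_i}+(\text{terms of total degree less than }D_i)$$
over $R_m$ such that $P_i(t'_i,t'')=0$ on $C$.
\end{lm}

\begin{proof}
Polynomials of this shape are closed under products. It therefore suffices to treat one reduced irreducible component of $C\otimes\Fb$. Let $\nu$ be a discrete valuation of its function field. After a finite extension, $A_1$ and $A_2$ have semi-abelian reduction at $\nu$. Let $h_1$ and $h_2$ be the valuations of their Hasse invariants. With $c_0=lw/(p-1)$, the hypothesis on $t$ gives
$$\min(0,\nu(t'_1),\dots,\nu(t'_d))=-c_0h_1,\qquad\min(0,\nu(t''_1),\dots,\nu(t''_d))=-c_0h_2.$$
The map $y$ factors through the Frobenius $A_1\to A_1^{(p)}$. A prime-to-$p$ multiple of the transpose of the other factor is an \'etale isogeny $A_2\to A_1^{(p)}$. Pullback by this isogeny preserves the Hasse invariant and sends integral differentials to integral differentials. Hence $h_2\geq ph_1$, and
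$$\nu\big((t_i')^p\big)\geq\min(0,\nu(t''_1),\dots,\nu(t''_d)).$$
Let $z$ be an indeterminate. By the valuative criterion, $(t'_i)^pz$ is integral over $\Fb[z,t''_1z,\dots,t''_dz]$. An integral equation that is homogeneous in $z$ gives a relation
$$u_i^{pD}+\sum_{k=1}^Dc_k(v)u_i^{p(D-k)},\qquad\deg c_k\leq k,$$
which has the required shape.
\end{proof}

\subsection{Proof of the trace formula}

Write $T=T_\Phi(n)$. Let $\mu(G)$ and $\mu'(G)$ be the left and right sides of Theorem \ref{traceFormula}. Both are defined for every $G\in\cA$.

\medskip
\noindent\textbf{Step 1: $\mu$ has finite support.} Let $J\subset\cA\otimes\cA$ be the ideal of the schematic image of $C$ in $Y^*\times Y^*$. If $\sum r_i\otimes r_i'\in J$, then $\sum r_i'Tr_i=0$. Taking traces gives $\mu(\sum r_ir_i')=0$. So $\mu$ factors through the ring of functions on the intersection of this image with the diagonal. Since $\pi_1$ is finite, the intersection is supported on the cusps and on the images of the fixed points. Thus $\mu-\mu'$ factors through an Artinian quotient of $\cA$, and it is a finite sum of components indexed by closed points of $Y^*$.

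\medskip
\noindent\textbf{Step 2: the component at a point $A_0$ of $Y$ is zero.} For large $l$, take $d$ general forms of weight $lw$ over $\Fb$ that vanish at $A_0$. By Bertini's theorem, their common zero scheme is finite and reduced, and it avoids the cusps and the non-ordinary locus. Lift these forms and divide by $E^l$. We obtain $t_1,\dots,t_d$ as in Lemma \ref{domination}, and a finite map $t$ from $Y^*$ to affine $d$-space with $t(A_0)=0$. Let $\cP$ be the coordinate ring of this affine space, filtered so that the coordinates have degree $l$. There is $\Delta\in\cP$, with $\Delta(0)$ a unit, such that over the open set where $\Delta$ is invertible the map $t$ is \'etale and its fibers contain no cusp.

The module $\cM[1/\Delta]$ is projective over $\cP[1/\Delta]$. After replacing $\Delta$ by a power, we can therefore find $\alpha_i\in\cM$ and $\beta_i\in\Hom_\cP(\cM,\cP)$ with
\begin{equation}\label{dualBasis}
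\sum_i\beta_i(g)\alpha_i=\Delta g\qquad(g\in\cM).
\end{equation}
The $\beta_i$ are bounded, because $\bigoplus_k\cM_k$ is finite over the graded ring generated by $E$ and the $E^lt_i$. Fix $G\in\cA$ and define an operator on $\cP$ by $T_\cP(f)=\sum_i\beta_i(T(Gf\alpha_i))$. Then $\mu(G\Delta)=\Tr(T_\cP)$.

We first write this trace as a residue. Define an $R_m[v]$-linear map
$$\Lambda:R_m[u,v]\longrightarrow R_m[v],\qquad\Lambda(f(u))=(T_\cP f)(v).$$
It kills the ideal generated by the polynomials $P_i$ of Lemma \ref{domination}. Each $P_i$ is monic in $u_i$, so the residue in $u$ generates the dual of $R_m[u,v]/(P_1,\dots,P_d)$ over $R_m[v]$. Hence there is a polynomial $Q(u,v)$ such that $\Lambda(f)$ is the coefficient of $(u_1\cdots u_d)^{-1}$ in $fQ/(P_1\cdots P_d)$, expanded in descending total degree.

The trace of $T_\cP$ is the sum over $j$ of the coefficient of $v^j$ in $\Lambda(u^j)$. This is the coefficient of $(u_1\cdots u_d)^{-1}$ in the expansion of $Q/(P_1\cdots P_d)$ after the substitution $v=u$. The polynomial $P_i(u_i,u)$ has leading form $u_i^{D_i}$, so this coefficient is a residue symbol in the sense of \cite[III.9]{Ha}:
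\begin{equation}\label{residue}
\mu(G\Delta)=\Res\begin{bmatrix}Q(u,u)\,du\\P_1(u_1,u),\dots,P_d(u_d,u)\end{bmatrix}
=\Res\begin{bmatrix}Q\,du\,dv\\P_1,\dots,P_d,\ v_1-u_1,\dots,v_d-u_d\end{bmatrix}.
\end{equation}
This is a sum of local terms over a finite scheme that does not depend on $G$. Replacing $G$ by $G\Delta$ multiplies $Q$ by $\Delta(u)$. So if $G$ is divisible by a large enough power of $\Delta$, which we now assume, only the points where $\Delta$ is invertible contribute. The same then holds for $\mu'(G\Delta)$.

We compute the remaining terms on $C$. Where $\Delta$ is invertible, $t$ is finite \'etale, so $\beta_i(g)\,dt=\Tr_t(\beta_i'g)$ for a section $\beta'_i$ of $\omega^{2-\kappa}$. Consequently $\Lambda(f)\,dv=\Tr_{t''}(f(t',t'')\varpi)$, where $\varpi$ is the $d$-form
$$\varpi=\Phi(y_\eta)\,\pi_1^*G\,\sum_i\pi_2^*\beta'_i\cdot(\bar y^*\otimes1)\pi_1^*\alpha_i.$$
In other words, where $\Delta(v)$ is invertible, the local cohomology class of $Q\,du\,dv/(P_1\cdots P_d)$ is the direct image of $\varpi$ under the finite map $(t',t'')$. By transitivity of traces, (\ref{residue}) is the sum of the residues of $\varpi$ with respect to $t''-t'$ on this part of $C$.

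The scheme $t''=t'$ maps to the fiber product of $Y$ with itself over affine space. Because $t$ is \'etale, the diagonal is open and closed in this fiber product. By (\ref{dualBasis}), the section $\sum_i\alpha_i\boxtimes\beta_i'$ is $\Delta\,dt$ on the diagonal and is zero on its complement. So only the fixed points of $C$ contribute. At a fixed point the map $t''-t'$ is \'etale, and the residue is
$$\frac{\varpi}{d(t''_1-t'_1)\wedge\dots\wedge d(t''_d-t'_d)}=\Phi(y_\eta)\,\frac{a^{\kappa-2}}{\Nm(b/a-1)}\,(G\Delta)(A^{\can}).$$
Thus $\mu-\mu'$ kills the ideal generated by a power of $\Delta$. Since $\Delta$ is invertible at $A_0$, the component of $\mu-\mu'$ at $A_0$ is zero.

\medskip
\noindent\textbf{Step 3: the cusps.} Let $\mathfrak{i}\subset\cA$ be the ideal of the cusps and let $\mathfrak{c}=\mathfrak{i}+\m\cA$. By Steps 1 and 2, $\mu-\mu'$ kills a power of $\mathfrak{c}$. Both functionals are invariant under $\sigma^*$. For $\mu$, Lemma \ref{filtration}(2) and (\ref{projection}) give
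$$\mu(\sigma^*G)=\Tr(T'U\circ\sigma^*G)=\Tr(T'GU)=\Tr(UT'G)=\mu(G).$$
For $\mu'$, the map $\sigma$ permutes the fixed points and their canonical lifts, and it preserves $a$, $b$ and $\Phi(y_\eta)$.

The map $\sigma^*$ preserves $\mathfrak{i}$ and lifts a power of Frobenius. Since $\cA/\mathfrak{i}$ is flat over $R_m$,
$$\sigma^*\mathfrak{i}\subset\mathfrak{i}\cap(\mathfrak{i}^2+\m\cA)=\mathfrak{c}\,\mathfrak{i}.$$
So for $G\in\mathfrak{i}$ we have $(\sigma^*)^kG\in\mathfrak{c}^k$ for all $k$. Taking $k$ large gives $(\mu-\mu')(G)=0$, which proves Theorem \ref{traceFormula}.\qed

\section{Proof of the main theorem}\label{proofSection}

\subsection{A generating series of integral weight}

Fix a cuspidal $p$-adic modular function $G$ of level $N$, and fix $e$ with $p^e\equiv1\bmod N$. For $\Phi\in\cS_N$ and a continuous function $\Psi$ on $\OO_p^\times\times p^e\OO_p$, extended by zero, put
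$$H(\Phi,\Psi)=\sum_A\sum_{y\in K_A}\Phi(y_\eta)\,\Psi(a(y),b(y))\,G(A^{\can})\,q^{y\bar y}.$$

\begin{pr}\label{integral}
The series $H(\Phi,\Psi)$ lies in $V^0_{N'}$, where $N'$ depends only on $\Phi$. For $\gamma\in\SL_2(\A^p)$ and $\epsilon\in\OO_p^\times$,
$$\gamma\langle\epsilon\rangle H(\Phi,\Psi)=\Nm(\epsilon)^2H(\gamma\Phi,\Psi(\epsilon\,\cdot,\epsilon\,\cdot)).$$
\end{pr}

\begin{proof}
Let $N'$ be a level whose principal congruence subgroup fixes $\Phi$ in the Weil representation. We begin with the function $\Psi_\kappa(a,b)=a^{\kappa-2}/\Nm(b/a-1)$, for $\kappa\in\Z[I]$.

Fix $m$, and say that $G$ reduces to an element of $\cA_l$. Let $n$ be divisible by $p^e$. By Theorem \ref{traceFormula}, the $n$th coefficient of $H(\Phi,\Psi_\kappa)$ is congruent modulo $p^m$ to $\Tr(T_\Phi(n)\circ G)$. By Lemma \ref{filtration}, this trace can be computed on $\cM_k$ for a large $k$ that is independent of both $n$ and $\Phi$.

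Choose a basis $g_1,\dots,g_r$ of $\cM_k$ and extend the dual basis to $\cM_{k+l}$. Put $\kappa'=\kappa+(k+l)w$. Lift the elements $Gg_i$ to forms $\tilde g_i\in S_{\kappa'}(R)$, and lift the extended dual basis to linear forms $\ell_i$ on $S_{\kappa'}(R)$. Then for all $\Phi\in\cS_N$,
$$H(\Phi,\Psi_\kappa)\equiv1_{p^e\OO_p}\cdot\sum_n\sum_{i=1}^r\ell_i\big(T^{\cl}_\Phi(n)\tilde g_i\big)q^n\pmod{p^m}.$$
By Theorem \ref{shimizu}, the double sum is a classical cusp form of weight $\kappa'$ and level $N'$ that depends equivariantly on $\Phi$. Its coefficients lie in $R$. Since $\epsilon^{\kappa'}\equiv\epsilon^\kappa\bmod p^m$, letting $m$ tend to infinity proves the proposition for $\Psi_\kappa$.

For a continuous function $f$ on $\OO_p$ we have $H(\Phi,f(ab)\Psi_\kappa)=f\cdot H(\Phi,\Psi_\kappa)$. So the proposition holds for the functions $f(ab)\Psi_\kappa$. These span a dense subspace of the continuous $R[1/p]$-valued functions on $\OO_p^\times\times p^e\OO_p$. Indeed, $(a,b)\mapsto(a,ab)$ is a homeomorphism of this set, $\Nm(b/a-1)$ is a unit, and the $a^\kappa$ span a dense space of functions on $\OO_p^\times$. Finally, the coefficients of $H(\Phi,\Psi)$ are bounded by the supremum norm of $\Psi$, and $V_{N'}^0[1/p]$ is complete for the norm on $q$-expansions. The general case follows by continuity.
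\end{proof}

\subsection{Division by a theta series}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_1$ be the characteristic function of $\OO\otimes\widehat\Z^p$. Enlarge $N$ so that $\varphi\otimes\phi_1\in\cS_N$, and choose $e$ for this $N$. By linearity we may assume that $\psi$ is supported on one coset $s_0+p^e\OO_p$, with $s_0\in\OO_p^\times$. Let $\chi$ be the characteristic function of this coset. Write $Z=Z(G,\varphi,\psi)$ and $\theta_1=\theta(\phi_1,\chi)$. The series $\theta_1$ is nonzero modulo $\m$.

An element $y\in K_A$ is uniquely a sum $t+x$ with $t\in F$ and $\bar x=-x$. If $s=a(x)$, then
$$y\bar y=t^2+x\bar x,\qquad a(y)=t+s,\qquad b(y)=t-s.$$
When $s$ and $t$ both lie in $s_0+p^e\OO_p$, we have $t+s\in\OO_p^\times$ because $p$ is odd, and $t-s\in p^e\OO_p$. So for every continuous function $f$ on $\OO_p$,
\begin{equation}\label{product}
Z\,(f\cdot\theta_1)=H(\varphi\otimes\phi_1,\Psi),\qquad\text{where }\Psi(t+s,t-s)=\psi(s)\chi(t)f(t^2).
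\end{equation}
By Proposition \ref{integral}, these series lie in $V_{N'}$ for an $N'$ that is independent of $f$. After enlarging $N'$, so do $\theta_1^2$ and all the products $\theta(\phi)(f\cdot\theta_1)$.

The function $f(\xi_1+\xi_2)$ is a uniform limit of finite sums of products $f_1(\xi_1)f_2(\xi_2)$. Thus $f\cdot\theta_1^2$ is a limit of finite sums of products $(f_1\cdot\theta_1)(f_2\cdot\theta_1)$. It follows that
$$W_f=Z\,\theta(\phi)\,(f\cdot\theta_1^2)\in V_{N'}\qquad\text{for all }f.$$
By Lemma \ref{nozero}, the open sets on which the forms $f\cdot\theta_1^2$ are invertible cover the Igusa tower. By the $q$-expansion principle, the quotients $W_f/(f\cdot\theta_1^2)$ agree on the overlaps. They glue to an element $W\in V_{N'}$ that satisfies
$$W\,\theta_1^2=(Z\theta_1)\,(\theta(\phi)\theta_1).$$

Apply $\gamma\langle\epsilon\rangle$ to this identity, and put $\theta_1'=\theta(\gamma\phi_1,\chi(\epsilon\,\cdot))$. By (\ref{product}), Proposition \ref{integral} and the transformation law of binary theta series,
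$$(\gamma\langle\epsilon\rangle W)\,\Nm(\epsilon)(\theta_1')^2=\Nm(\epsilon)^2Z(G,\gamma\varphi,\psi(\epsilon\,\cdot))\theta_1'\cdot\Nm(\epsilon)\theta(\gamma\phi)\theta_1'.$$
The ring of $q$-expansions is a domain and $\theta_1'\neq0$, so we may cancel. This gives (\ref{equivariance}), and in particular $W$ has $q$-expansion $Z\theta(\phi)$. The right side of (\ref{equivariance}) has only totally positive exponents. As $\gamma$ and $\epsilon$ vary, it gives the expansions of $W$ at all the cusps. Hence $W\in V^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainIntro}]
The first two assertions are contained in Theorem \ref{main}. For the last, consider the series $\vartheta_r=\sum_{t\in r+\OO}q^{t^2}$ with $r\in\frac12\OO/\OO$. They are the theta constants of second order of the universal principally polarized abelian scheme, so they have no common zero in odd characteristic (\cite{Mu}). They have none at a cusp either, since $\vartheta_0$ has constant term $1$ and the Siegel modular group acts on the vector of second order theta constants by matrices that are invertible over $R$.

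The formal ordinary locus of $X^*$ is affine. So there are $p$-adic forms $e_r$ of weight $-1$, holomorphic at the cusps, with $\sum_re_r\vartheta_r^2=1$. For $Z=Z(G,\varphi,1)$ we get
$$Z=\sum_r(Z\vartheta_re_r)\,\vartheta_r.$$
Each $Z\vartheta_re_r$ is a $p$-adic cusp form of weight one. Modulo $p^m$, these finitely many forms are classical cusp forms of a fixed level and of a common weight $k_m\equiv1\bmod(p-1)p^{m-1}$. This proves the theorem.
\end{proof}

\section{Nonvanishing of traces}\label{nonvanishingSection}

In this section we prove Theorem \ref{nonvanishing}. Let $g\in S_{2j}(R)$. The series $G=G_g$ of (\ref{primitive}) is $f\cdot g$ for $f(\xi)=\xi^{-j}1_{\OO_p^\times}(\xi)$, so it is a cuspidal $p$-adic modular function.

Let $\lambda\equiv1\bmod N$ be a totally positive generator of a prime ideal that does not divide $p\dd$, and let $\ell=\Nm(\lambda)$. Define $(T_\lambda G)(A)=\sum G(A/D)$, where $D$ runs over the $\ell+1$ lines in $A[\lambda]$. Comparing $q$-expansions shows that $T_\lambda G=b_\lambda G$, where $b_\lambda$ is $\lambda^{1-j}$ times the Hecke eigenvalue of $g$ in the normalization (\ref{hecke}). Since $g$ is cuspidal, the complex absolute value of $b_\lambda$ is less than $\ell+1$.

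\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Suppose that only finitely many fields occur, and fix $\delta$ with a nonzero coefficient. By Chebotarev's theorem we can choose $\lambda$ as above that is prime to $\delta$ and splits in all of these fields. We may also assume that $\varphi=\varphi^\lambda\otimes1_\Lambda$, where $\Lambda$ is the lattice of integral matrices of trace zero at $\lambda$. For a function $\varphi_\lambda$ on $B_0\otimes F_\lambda$, let $z(\varphi_\lambda)$ be the coefficient of $q^\delta$ in $Z(G,\varphi^\lambda\otimes\varphi_\lambda,\psi)$. Thus $z(1_\Lambda)\neq0$.

Call $x\in\Lambda$ elliptic if $-\det x$ is a nonsquare modulo $\lambda$, and let $\varphi_-$ be the characteristic function of the elliptic elements. The series $Z(G,\varphi^\lambda\otimes\varphi_-,\psi)$ consists of terms of $Z(G,\varphi,\psi)$ whose CM field is inert at $\lambda$, so it is zero. By (\ref{equivariance}), the series for the Fourier transform $\widehat\varphi_-$ is zero too.

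The function $\widehat\varphi_-$ is supported on $\lambda^{-1}\Lambda$. We compute it at elements $x$ with $\det x=\delta$. There are $\ell(\ell-1)/2$ elliptic lines in $\Lambda/\lambda\Lambda$. If $x\in\Lambda$, each line contributes $\ell-1$ to the character sum. If $x\in\Lambda'=\lambda^{-1}\Lambda\setminus\Lambda$, then $\lambda x$ is nonzero and isotropic modulo $\lambda$. It is orthogonal to no elliptic line, so each line contributes $-1$. Therefore
\begin{equation}\label{fourier}
z(1_{\Lambda'})=(\ell-1)\,z(1_\Lambda).
\end{equation}

On the other hand, $-\delta$ is the square of a unit at $\lambda$. So the lattices stable under such an $x$ form an apartment in the Bruhat--Tits tree. The standard vertex has two neighbors on this apartment if $x\in\Lambda$, one if $x\in\Lambda'$, and none otherwise. The isogenies $A\to A/D$ preserve $a(x)$ and are compatible with canonical lifts. Hence the coefficient of $q^\delta$ in $Z(T_\lambda G,\varphi,\psi)$ is
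$$b_\lambda\,z(1_\Lambda)=2z(1_\Lambda)+z(1_{\Lambda'}).$$
With (\ref{fourier}) this gives $b_\lambda=\ell+1$, a contradiction.
\end{proof}

\section{A numerical example}\label{exampleSection}

The following check is not used in the proofs. Take $F=\Q$ and $p=5$. The only supersingular invariant is $j=0$, so $G=1/j$ is a cuspidal $5$-adic modular function. Let $\varphi$ be the characteristic function of the lattice of integral binary quadratic forms. Then $Z(G,\varphi,1)$ is a constant multiple of
$$\sum_{\delta\equiv\pm1\bmod5}\mathrm{tr}(\delta)\,q^\delta,$$
where $\mathrm{tr}(\delta)$ is the trace of $1/j$ in discriminant $-\delta$, normalized as in \cite{AS}. For example, $\mathrm{tr}(4)=1/3456$. Let $\sum c(\delta)q^\delta=1+56q^3+126q^4+\cdots$ be Cohen's Eisenstein series of weight $7/2$. The first six values are in the following table.

\begin{center}
\begin{tabular}{|l|l|l|l|l|l|l|}
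\hline
$\delta$ & 4 & 11 & 16 & 19 & 24 & 31\\
\hline
$\mathrm{tr}(\delta)\bmod5$ & 1 & 3 & 2 & 4 & 2 & 3\\
\hline
$c(\delta)$ & 126 & 1512 & 4158 & 5544 & 11592 & 24192\\
\hline
$-\delta c(\delta)\bmod5$ & 1 & 3 & 2 & 4 & 2 & 3\\
\hline
\end{tabular}
\end{center}

Put $\partial=q\,d/dq$. The last row lists the coefficients of $-\frac12(\partial+\partial^3)$ applied to Cohen's series. This is a modular form modulo $5$ whose weight is congruent to $3/2$ modulo $4$, as Theorem \ref{mainIntro} requires.

\end{document}
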